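\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The $4\times 4$ minors of a $5\times n$ matrix: a short proof]
{A short proof that the $4\times 4$ minors\\ of a $5\times n$ matrix are a tropical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chan, Jensen, and Rubei that a
$5\times n$ matrix of tropical rank at most $3$ has Kapranov rank at
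most $3$. We collect five tropical relations among the rows in a
$5\times 5$ matrix and rescale it along an optimal assignment. Two
linear equations defining a lift can then be read off. This replaces
the case analyses of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Over the tropical semiring $(\R,\oplus,\odot)$, where
$$x\oplus y:=\min(x,y)\qquad\text{and}\qquad x\odot y:=x+y,$$
the familiar descriptions of matrix rank stop being equivalent. The
tropical rank of $A\in\R^{d\times n}$ tests the minors of $A$ one at a
time. The Kapranov rank asks for a single matrix of power series, with
valuation $A$, in which the minors vanish simultaneously. Develin,
Santos, and Sturmfels \cite[Theorem~1.4]{DSS} showed that
\begin{equation}\label{eq:ranks}
\textup{tropical rank}(A)\leq\textup{Kapranov rank}(A),
\end{equation}
and that the inequality can be strict. The $(r+1)\times(r+1)$ minors
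are a tropical basis exactly when tropical rank at most $r$ forces
Kapranov rank at most $r$. The same authors established this for
maximal minors and for minors of size at most three.

\begin{theorem}[{\cite[Theorems~5.5 and~6.5]{DSS}}]\label{thm:dss}
Let $A\in\R^{d\times n}$ have tropical rank $r$.
\begin{enumerate}
\item[(a)] If $r<\min(d,n)$, then $A$ has Kapranov rank less than $\min(d,n)$.
\item[(b)] If $r\leq 2$, then $A$ has Kapranov rank $r$.
\end{enumerate}
\end{theorem}

They asked about the first remaining case, the $4\times 4$ minors of a
$5\times 5$ matrix \cite[Section~8, (6)]{DSS}. Chan, Jensen, and Rubei
settled it for any number of columns. After fixing notation in
Section~\ref{sec:def}, we give a new proof of their result in
Section~\ref{sec:5xn}.

\begin{theorem}[{\cite[Theorem~1.4]{CJR}}]\label{thm:main}
Let $n\geq 4$. Then the $4\times 4$ minors of a $5\times n$ matrix of
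variables are a tropical basis.
\end{theorem}

Together with \eqref{eq:ranks} and Theorem~\ref{thm:dss}, this accounts
for every possible rank of a matrix with at most five rows or columns.

\begin{corollary}[{\cite[Corollary~1.5]{CJR}}]
Tropical rank and Kapranov rank agree on $\R^{d\times n}$ whenever
$\min(d,n)\leq 5$.
\end{corollary}

We know of three earlier proofs for general $n$. Rubei \cite{Rubei} uses
induction on $n$ and a long list of cases. Chan, Jensen, and Rubei
\cite[Section~4]{CJR} obtain five tropical hyperplanes through the
columns by omitting each row in turn. They show by contradiction that
two of these contain the columns in their stable intersection. This
takes two lemmas that compare coefficients in three cases each, and the
lift then comes from a theorem of Speyer. The shortest of the three
proofs is Shitov's \cite{Shitov12}. He replaces stable intersections by
Cramer's rule. To find the two hyperplanes, he divides the zero patterns
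of a rescaled $A$ into cases, excludes some of them by exhibiting
nonsingular $4\times4$ submatrices, and rescales again to reach a block
form that is treated separately \cite[Lemma~9, Theorem~10]{Shitov12}.

We keep the five hyperplanes of \cite{CJR} and the lifting step of
\cite{CJR,Shitov12}. What is new is the passage from five hyperplanes to
two, which is the main work in both papers. We apply the classical
scaling from the assignment problem \cite{Egervary} to the matrix whose
rows are the five coefficient vectors $h_1,\dots,h_5$. After this, the
sets of rows in which a column of $A$ attains its minimum exactly twice
are pairwise equal or disjoint, because $3+3>5$. With suitable
numbering, the two hyperplanes are then $h_1\oplus h_2$ and either
$h_3\oplus h_4$ or the zero vector. The only result we quote in
constructing the lift is Theorem~\ref{thm:dss}(a) for matrices with four
rows, which the earlier proofs also use in some form.

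The sizes for which the minors are a tropical basis have since been
classified by Shitov \cite{Shitov13}. His treatment of the $4\times4$
minors of a $6\times n$ matrix relies on Theorem~\ref{thm:main}. See
Zwick \cite{Zwick} for symmetric $5\times 5$ matrices, and Akian,
Gaubert, and Guterman \cite{AGG} for the use of assignment scaling in
tropical Cramer rules.

\section{Definitions and notation}\label{sec:def}

We follow the conventions of \cite{CJR}. The field $K$ consists of the
series $\sum c_et^e$ with $c_e\in\C$ and well-ordered support in $\R$,
and $\val$ sends a nonzero series to its least exponent. For an ideal
$I\subseteq K[x_1,\dots,x_N]$, the \emph{tropical variety} $T(I)$ is the
image under $\val$ of the zero set of $I$ in $(K^*)^N$. Equivalently, it
is the set of weights for which the initial ideal of $I$ contains no
monomial \cite[Theorem~3.1]{DSS}. A finite generating set $\mathcal F$
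of $I$ is a \emph{tropical basis} if the inclusion
$T(I)\subseteq\bigcap_{p\in\mathcal F}T(\langle p\rangle)$ is an equality.

\begin{definition}
A matrix $A\in\R^{d\times n}$ has \emph{tropical rank} at most $r$ if it
lies in $T(\langle p\rangle)$ for every $(r+1)\times(r+1)$ minor $p$ of
the $d\times n$ matrix of variables. It has \emph{Kapranov rank} at most
$r$ if it has a \emph{lift} of rank at most $r$, where a lift is a
matrix $\tilde A\in(K^*)^{d\times n}$ with $\val(\tilde A)=A$.
\end{definition}

Thus Theorem~\ref{thm:main} asserts that every real $5\times n$ matrix
of tropical rank at most $3$ has a lift of rank at most $3$.

\begin{definition}
Let $w\in\R^d$, and let $h\in(\R\cup\{\infty\})^d$ have a finite
coordinate. As in \cite{CJR}, we write $\type_hw$ for the set of indices
$k$ at which $h_k+w_k$ is smallest. We call $h$ a \emph{relation} of
$A\in\R^{d\times n}$ if $|\type_hw|\geq2$ for every column $w$ of $A$.
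\end{definition}

In geometric terms, a relation is the coefficient vector of a tropical
hyperplane through the columns of $A$. Let $f\oplus g$ denote the
coordinatewise minimum of $f$ and $g$. Then
\begin{equation}\label{eq:sum}
\type_{f\oplus g}w\quad\text{equals}\quad
\type_fw,\quad \type_gw,\quad\text{or}\quad \type_fw\cup\type_gw,
\end{equation}
according as $\min_k(f_k+w_k)$ is less than, greater than, or equal to
$\min_k(g_k+w_k)$. In particular, if $f$ and $g$ are relations, so is
$f\oplus g$.

\section{The $5\times n$ case}\label{sec:5xn}

A lift of rank at most $3$ has two independent linear relations among
its five rows. We first give a condition under which two tropical
relations produce such a lift, and then construct two that satisfy it.

\begin{definition}
Two relations $f,g\in\R^d$ of $A$, not necessarily distinct, are
\emph{transverse} if there is no column $w$ of $A$ for which $\type_fw$
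and $\type_gw$ are the same two-element set.
\end{definition}

The next statement is due to Chan, Jensen, and Rubei
\cite[Propositions~4.2 and~4.3]{CJR}. The direct proof below is a
variant of Shitov's \cite[Lemma~7]{Shitov12}.

\begin{proposition}\label{prop:lift}
If $A\in\R^{d\times n}$ has transverse relations $f$ and $g$, then it
has a lift of rank at most $d-2$.
\end{proposition}

\begin{proof}
The linear forms $F=\sum_k t^{f_k}x_k$ and $G=\sum_k k\,t^{g_k}x_k$ are
not proportional over $K$. So it suffices to find, for each column $w$,
a solution of $F=G=0$ with $\val(x)=w$. Put $S=\type_fw$ and
$S'=\type_gw$. By hypothesis, $|S|,|S'|\geq2$ and $|S\cup S'|\geq3$.

Substitute $x_k=t^{w_k}y_k$ and divide each equation by the lowest power
of $t$ in it. The coefficients now have nonnegative valuation, and their
constant terms form the system
\begin{equation}\label{eq:residue}
\sum_{k\in S}y_k=0,\qquad \sum_{k\in S'}k\,y_k=0.
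\end{equation}
Every nontrivial complex combination of these two forms involves at
least two variables. This is clear for a multiple of one form, and in
any other combination at most one of the variables indexed by $S\cup S'$
cancels. Hence the forms are independent and no coordinate vanishes
identically on their common kernel. Therefore \eqref{eq:residue} has a
solution $\eta\in(\C^*)^d$.

Choose two variables whose $2\times2$ minor in \eqref{eq:residue} is
nonzero, set $y_k=\eta_k$ for the others, and solve the system over $K$
for the chosen two. The denominator in Cramer's rule has valuation $0$,
so the solution $y$ is $\eta$ plus terms of positive valuation. Thus
$\val(x)=w$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:main}
Let $A\in\R^{5\times n}$. Suppose that for each $i=1,\dots,5$ there is a
relation $h_i=(h_{i1},\dots,h_{i5})$ of $A$ whose only infinite
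coordinate is $h_{ii}=\infty$. Then $A$ has two transverse relations.
\end{proposition}

Let $H=(h_{ik})$ be the $5\times5$ matrix with rows $h_1,\dots,h_5$. We
call $H$ \emph{centered} if its entries are nonnegative and there is a
permutation $\sigma$ with $h_{i\sigma(i)}=0$ for all $i$. A \emph{pair}
of $A$ is a two-element set of the form $\type_{\zero}w$, where $w$ is a
column of $A$ and $\zero=(0,0,0,0,0)$. We use two lemmas, which are
proved after the theorem. The first is a case of Egerv\'ary's theorem
\cite{Egervary}; see also \cite[Proposition~3.10]{AGG}.

\begin{lemma}\label{lem:center}
The matrix $H$ can be made centered by adding real constants to its rows
and columns.
\end{lemma}

\begin{lemma}\label{lem:pairs}
Suppose that $H$ is centered. Then distinct pairs of $A$ are disjoint,
and if $k$ belongs to a pair, column $k$ of $H$ has at least two zeros.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
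Adding a constant to a row of $H$ changes no type. Neither does
subtracting a constant from row $k$ of $A$ while adding it to coordinate
$k$ of every relation. By Lemma~\ref{lem:center}, we may therefore
assume that $H$ is centered. Then $\zero=h_1\oplus\dots\oplus h_5$ is a
relation.

By Lemma~\ref{lem:pairs}, $A$ has at most two pairs. Number the indices
so that the first, if there is one, is $\{1,2\}$, and the second, if
there is one, is $\{3,4\}$. Define relations $f,g\in\R^5$ by
$$
f=h_1\oplus h_2,\qquad
g=\begin{cases}
h_3\oplus h_4&\text{if there are two pairs,}\\
\zero&\text{otherwise.}
\end{cases}
$$
Then $f\oplus g=\zero$. This is clear if $g=\zero$. If there are two
pairs, it holds because every column of $H$ has a zero outside row $5$:
the first four by Lemma~\ref{lem:pairs}, and the last since
$h_{55}=\infty$.

Suppose that $\type_fw=\type_gw=\{a,b\}$ for some column $w$. By
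\eqref{eq:sum}, also $\type_{\zero}w=\{a,b\}$. So $\{a,b\}$ is a pair,
and one of $f,g$ is $h_a\oplus h_b$. By \eqref{eq:sum} again, $\{a,b\}$
contains $\type_{h_i}w$ for $i=a$ or $i=b$. This is impossible, since
$\type_{h_i}w$ has at least two elements and does not contain $i$. Hence
$f$ and $g$ are transverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\in\R^{5\times n}$ have tropical rank at most $3$. By
Theorem~\ref{thm:dss}(a), the matrix obtained by deleting row $i$ has a
lift with linearly dependent rows. The valuations of the coefficients of
a dependence form a relation of this $4\times n$ matrix, where a zero
coefficient is assigned a sufficiently large real number. Inserting
$\infty$ in position $i$ gives a relation $h_i$ of $A$. Now
Propositions~\ref{prop:main} and~\ref{prop:lift} provide a lift of $A$
of rank at most $3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
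We recall the standard argument. Choose a permutation $\sigma$
minimizing $\sum_ih_{i\sigma(i)}$. This sum is finite, so after
subtracting constants from the rows we have $h_{i\sigma(i)}=0$ for all
$i$. For all $i\neq k$, draw an arc of length $h_{ik}$ from $\sigma(i)$
to $k$. No cycle has negative length, since reassigning $i$ to $k$ along
its arcs would improve $\sigma$. Hence the walks ending at $k$ have a
least length $c_k$, and $c_k\leq c_{\sigma(i)}+h_{ik}$. The matrix
$(h_{ik}+c_{\sigma(i)}-c_k)$ is centered.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Let $Z_k=\{i:h_{ik}=0\}$, so that $\sigma^{-1}(k)\in Z_k$ and
$k\notin Z_k$. Let $\{a,b\}=\type_{\zero}w$ be a pair. If
$h_{ia}=0<h_{ib}$, then $\type_{h_i}w=\{a\}$ because $h_i$ is
nonnegative, and $h_i$ is not a relation (compare
\cite[Lemma~2.4]{Shitov13}). By symmetry, $Z_a=Z_b$. This set contains
$\sigma^{-1}(a)$ and $\sigma^{-1}(b)$, which proves the second claim.

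If $\{a,b\}$ and $\{b,c\}$ were distinct pairs, the set $Z_a=Z_b=Z_c$
would contain the three elements of $\sigma^{-1}(\{a,b,c\})$ and omit
the three elements $a,b,c$. But there are only five indices.
\end{proof}

\begin{example}
The rows of the centered matrix $H$ below are relations of $A$:
$$
A=\begin{pmatrix}
0&0&1&0&1\\
0&0&2&1&0\\
2&2&0&0&1\\
2&1&0&1&0\\
1&2&2&0&0
\end{pmatrix},\qquad
H=\begin{pmatrix}
\infty&1&0&0&0\\
1&\infty&0&0&0\\
0&0&\infty&1&0\\
0&0&1&\infty&0\\
0&0&0&0&\infty
\end{pmatrix}.
$$
The pairs are $\{1,2\}$ and $\{3,4\}$, so $f=(1,1,0,0,0)$ and
$g=(0,0,1,1,0)$. The columns of $A$ have types $125,124,34,35,45$ with
respect to $f$, and $12,12,134,15,25$ with respect to $g$. They lift to
the subspace
$$tx_1+tx_2+x_3+x_4+x_5=x_1+2x_2+3tx_3+4tx_4+5x_5=0.$$
\end{example}

\begin{remark}
Six rows leave room for three disjoint pairs. Indeed, Shitov's
$6\times6$ matrix of tropical rank $4$ and Kapranov rank $5$
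\cite[Example~2.1]{Shitov11} has the pairs $\{1,2\}$, $\{3,4\}$, and
$\{5,6\}$.
\end{remark}

\begin{remark}
Shitov \cite[Theorem~10]{Shitov12} obtains a lift of rank at most $3$
with $\C$ replaced by any field having at least four elements. Our
construction replaces his case analysis in that generality too. If there
is no pair, every column attains its minimum at least three times, which
is the situation of \cite[Lemma~8]{Shitov12}. Otherwise $f-g$ is
positive at $1,2$ and nonpositive at $\sigma(1),\sigma(2)$, so it takes
no value more than three times. Three nonzero scalars then suffice to
choose the leading coefficients of $G$ so that no $2\times2$ minor of
$F,G$ has cancellation. For transverse relations lifted in this way,
\cite[Lemma~7]{Shitov12} gives the conclusion of
Proposition~\ref{prop:lift}.
\end{remark}

\end{document}
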